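\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage[round]{natbib}
\usepackage{tikz}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{proposition}{Proposition}
\allowdisplaybreaks
\newcommand{\AUX}{\operatorname{AUX}}
\newcommand{\AUXS}{\operatorname{AUX}_{\Sigma}}
\newcommand{\ind}[1]{\mathbf{1}(#1)}

\begin{document}

\title{Scheduling identical jobs with two machine speeds is NP-complete}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Identical jobs with release times and deadlines can be scheduled without preemption in polynomial time on any number of identical machines.
We study the problem on uniform machines, which may differ in speed.
We prove that it is strongly NP-complete for two speeds in any fixed ratio other than one, even if only one machine differs from the rest, and that it is W[1]-hard in the number of machines.
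For minimizing the total completion time subject to release times, the boundary lies one step further: the problem is solvable in polynomial time for two speeds and strongly NP-hard for three.
The hardness proofs adapt the method of Elffers and de Weerdt for two job lengths on one machine.
They pass through auxiliary problems in which each machine stores a number, its accumulated idle time, which can only grow.
Conditions on these numbers are enforced by jobs whose release times and deadlines lie near moments at which only the machines of certain speeds change jobs.
\end{abstract}

\section{Introduction}
This paper concerns the non-preemptive scheduling of identical jobs with release times on uniform parallel machines.
Since the jobs are identical, the time that a job takes depends only on the machine that runs it.
Our main question is whether all jobs can meet their deadlines.
This is the decision variant of the problem written $Q|r_j,p_j=1|L_{\max}$ in three-field notation.

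\begin{definition}[Scheduling identical jobs on uniform machines]\label{def:problem}
An instance has $m$ machines and $n$ jobs.
Machine~$i$ has a positive integer \emph{job length}~$\lambda_i$, the inverse of its speed.
Job~$j$ has a \emph{window} $[r_j,d_j]$, formed by a non-negative integer release time and deadline.
A \emph{schedule} gives each job~$j$ a machine~$i$ and a start time $S_j\geq r_j$, and thereby a completion time $C_j=S_j+\lambda_i$, such that the intervals $[S_j,C_j)$ on each machine are disjoint.

\textbf{Question:} is there a schedule with $C_j\leq d_j$ for every job~$j$?
\end{definition}

We also consider $Q|r_j,p_j=1|\sum C_j$, in which there are no deadlines and the total completion time is minimized.
Rounding all start times down turns a schedule into a schedule and postpones no job.
We therefore assume integer start times throughout; in particular, the problem of Definition~\ref{def:problem} is in NP.

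Both problems are well understood when all speeds are equal.
Deadlines can be handled in polynomial time on one machine~\citep{GJST81} and on any number of identical machines~\citep{Simons83,SW89}.
On identical machines, linear programming even minimizes the total weighted completion time subject to release times and deadlines~\citep{BK08}; see also \citet{DH11}.
Minimizing the number of tardy jobs is harder: \citet{HM24} showed it to be NP-hard, and W[2]-hard in~$m$.
That hardness comes from choosing which jobs to give up, and it disappears when every job must be on time.

For uniform machines, \citet{DLLV90} gave fast algorithms for the standard objectives in the absence of release times.
With release times, they minimized the makespan in $O(n\log n)$ time and the total completion time in $O(mn^{2m+1})$ time, which is polynomial only for fixed~$m$.
For the maximum lateness, \citet{Dessouky98} developed a branch and bound algorithm.
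The makespan result has been extended to more general machine models, for which \citet{Li17} asks about the other objectives.
\citet{KW11} survey the area.

To our knowledge, the complexity of both $Q|r_j,p_j=1|L_{\max}$ and $Q|r_j,p_j=1|\sum C_j$ has remained open since the work of \citet{DLLV90}.
We settle both problems, and for each we determine the smallest number of different speeds that makes it hard.

Our starting point is the proof by \citet{EW14} that one machine with two non-unit job lengths gives an NP-complete problem.
They fill the machine so tightly that a unit of idle time, once inserted, delays a whole sequence of jobs and thus stores a truth value.
They state either--or conditions on such delays in an auxiliary problem, and they enforce these conditions by inner and outer jobs with nested windows.
We use all three ideas.
Their gadgets do not carry over, because they prescribe which jobs are long, whereas here the scheduler makes that choice.
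Our results are as follows.

\begin{theorem}[Deadlines]\label{thm:deadlines}
Fix integers $p>q\geq1$.
The problem of Definition~\ref{def:problem} is strongly NP-complete, and W[1]-hard with parameter~$m$, on instances with two job lengths in the ratio $p:q$.
This remains true if exactly one machine is slow, and also if exactly one machine is fast.
\end{theorem}

\begin{theorem}[Total completion time]\label{thm:sum}
The problem $Q|r_j,p_j=1|\sum C_j$ is solvable in polynomial time on instances with at most two different job lengths.
For any fixed pairwise coprime integers $q_1,q_2,q_3>1$, it is strongly NP-hard on instances with three job lengths in the ratio $q_1:q_2:q_3$.
\end{theorem}

Thus, unless $\mathrm{P}=\mathrm{NP}$, the polynomial solvability of the deadline problem on identical machines does not survive a change in the speed of a single machine, however small.

\section{Overview of the reductions}\label{sec:overview}
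Each hardness proof has two steps, which meet in an auxiliary problem.
We call this problem $\AUX$ in the case of deadlines and $\AUXS(q_1,q_2,q_3)$ in the case of total completion time.
The steps are stated in four lemmas.

\begin{lemma}\label{lem:A}
For fixed integers $p>q\geq1$, the problem $\AUX$ reduces in polynomial time to the problem of Definition~\ref{def:problem} with job lengths in the ratio $p:q$.
The reduction preserves the numbers of fast and of slow machines, and it produces polynomially bounded numbers.
\end{lemma}

\begin{lemma}\label{lem:B}
The problem $\AUX$ is NP-complete, and W[1]-hard in the number of machines, even with exactly one slow machine or with exactly one fast machine.
\end{lemma}

\begin{lemma}\label{lem:C}
For fixed pairwise coprime $q_1,q_2,q_3>1$, the problem $\AUXS(q_1,q_2,q_3)$ reduces in polynomial time to $Q|r_j,p_j=1|\sum C_j$ with job lengths in the ratio $q_1:q_2:q_3$ and polynomially bounded numbers.
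\end{lemma}

\begin{lemma}\label{lem:D}
For fixed pairwise coprime $q_1,q_2,q_3>1$, the problem $\AUXS(q_1,q_2,q_3)$ is NP-hard.
\end{lemma}

Lemmas~\ref{lem:A} and~\ref{lem:B} give Theorem~\ref{thm:deadlines}.
Lemmas~\ref{lem:C} and~\ref{lem:D}, together with the algorithm in Section~\ref{sec:two}, give Theorem~\ref{thm:sum}.

In both reductions, machine~$i$ has job length $\lambda_i=\ell_iL$, where $\ell_i$ is one of the fixed integers and $L$ is a scale factor.
For a non-negative multiple~$x$ of~$\ell_i$, the \emph{slot} of machine~$i$ with \emph{position}~$x$ and \emph{delay}~$\delta$ is the interval
\[
[\,xL+\delta,\ (x+\ell_i)L+\delta\,).
\]
In any schedule, the successive jobs of machine~$i$ occupy slots with positions $0,\ell_i,2\ell_i,\ldots$, and the delay of each slot is the total idle time of the machine before it.
The delays on a machine are therefore non-negative and non-decreasing.
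Conversely, successive slots with non-decreasing delays do not overlap.

The auxiliary problems retain only the delays.
A \emph{delay vector}~$\delta$ has a non-negative integer entry~$\delta_i$ for each machine~$i$, and delay vectors are compared entry by entry.
For a set~$G$ of machines and a threshold~$\alpha$, we write
\[
N_G(\alpha)=|\{i\in G\mid \delta_i\geq\alpha\}|,
\]
where $\delta$ is clear from the context.
We write $\ind{E}$ for the value $1$ if statement~$E$ holds and $0$ otherwise.

\begin{definition}[Problem $\AUX$]\label{def:aux}
An instance has a set~$M$ of $m$ machines, a non-empty proper subset~$F$ of \emph{fast} machines (the others are \emph{slow}), a positive integer~$L$ in unary, and a sequence of $T$ \emph{tests}.
A test is an inequality
\[
N_A(\alpha)-N_B(\beta)\geq c
\]
with $A,B\in\{F,M\}$, $\alpha,\beta\in\{0,\ldots,L\}$ and $c\in\{-m,\ldots,m\}$.

\textbf{Question:} are there delay vectors $\delta^1\leq\delta^2\leq\dots\leq\delta^T$ with entries in $\{0,\ldots,L-1\}$ such that $\delta^t$ satisfies test~$t$ for every~$t$?
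\end{definition}

Because $N_G(L)=0$, the one-sided inequalities $N_G(\alpha)\geq c$ and $N_G(\alpha)\leq c$ with $G\in\{F,M\}$ are tests as well.
Without deadlines we enforce only lower bounds, and a budget takes over the role of the upper bounds.

\begin{definition}[Problem $\AUXS(q_1,q_2,q_3)$]\label{def:auxs}
Let $w_s=q_1q_2q_3/q_s$ for $s=1,2,3$.
An instance has three disjoint non-empty \emph{classes} of machines $M_1,M_2,M_3$, a budget $W\geq0$, and a sequence of $T$ lists of \emph{demands}.
A demand is an inequality $N_G(\alpha)\geq c$, where $G$ is a class or the union of two classes, $\alpha\geq1$ and $0\leq c\leq|G|$.
All numbers are integers given in unary.

\textbf{Question:} are there delay vectors $\delta^1\leq\delta^2\leq\dots\leq\delta^T$ such that each $\delta^t$ satisfies all demands in list~$t$ and the \emph{cost}
\[
\sum_{t=1}^T\sum_{s=1}^3 w_s\sum_{i\in M_s}\delta^t_i
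\]
is at most~$W$?
\end{definition}

\section{Reduction from $\AUX$ to the scheduling problem}
This section contains the proof of Lemma~\ref{lem:A}.
We describe the construction, count the slots that fit in a window, and then translate solutions in both directions.

The time line is divided into \emph{stages}, one per test.
There are so many jobs that every machine has to use every slot of every stage.
A stage has \emph{outer} jobs, which fit in all its slots, and \emph{inner} jobs, whose window is a little shorter.
A machine with a large delay gains a slot at the left end of the inner window, and a machine with a small delay gains one at the right end.
The number of inner jobs determines how many such gains are needed.

The speeds matter in the following way.
Near the boundary of a stage all machines change jobs, so a window that begins or ends there is sensitive to the delays of all machines.
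One fast job length further into the stage, the slow machines are in the middle of a job, and a window that begins or ends there is sensitive only to the fast machines.
Figure~\ref{fig:stage} shows both situations.

\begin{figure}[ht]\centering
\begin{tikzpicture}[xscale=1.2,yscale=0.6]
\foreach \x in {1,...,7} {\fill[blue!25] (\x+0.35,1) rectangle (\x+1.35,1.7);}
\foreach \x in {0,...,7} {\draw (\x+0.35,1) rectangle (\x+1.35,1.7);}
\foreach \x in {2,4} {\fill[red!25] (\x+0.7,0) rectangle (\x+2.7,0.7);}
\foreach \x in {0,2,4,6} {\draw (\x+0.7,0) rectangle (\x+2.7,0.7);}
\draw[|-|,thick] (1.2,2.4) -- (8.5,2.4);
\draw[|-|,thick] (0,3.3) -- (8.95,3.3);
\draw[dashed] (1.2,-0.3) -- (1.2,2.4);
\draw[dashed] (8.5,-0.3) -- (8.5,2.4);
\node[anchor=east] at (-0.1,3.3) {outer window};
\node[anchor=east] at (-0.1,2.4) {inner window};
\node[anchor=east] at (-0.1,1.35) {fast machine};
\node[anchor=east] at (-0.1,0.35) {slow machine};
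\end{tikzpicture}
\caption{\label{fig:stage}A stage for $p=2$, $q=1$ and a test with $A=F$, $B=M$.
The shaded slots can take inner jobs.
The second fast slot can do so because its delay is at least~$\alpha$.
The last slow slot cannot, because its delay is at least~$\beta$.}
\end{figure}

\begin{definition}[Reduction]\label{def:redA}
Take an instance of $\AUX$.
Machine~$i$ gets job length $\ell_iL$, where $\ell_i=q$ for $i\in F$ and $\ell_i=p$ otherwise.
Let $g=4pq$ and $K=\sum_{i\in M}g/\ell_i$.
Stage~$t$ consists of the $K$ slots with positions in $[(t-1)g,tg)$.
If test~$t$ is $N_A(\alpha)-N_B(\beta)\geq c$, let
\[
a=q\cdot\ind{A=F},\qquad b=q\cdot\ind{B=F},\qquad
K_t=K-|A|-m\cdot\ind{A=F}-m\cdot\ind{B=F},
\]
and create
\begin{itemize}
\item $K_t+c$ inner jobs with window $[\,((t-1)g+a)L+\alpha,\ (tg-b)L+\beta-1\,]$;
\item $K-K_t-c$ outer jobs with window $[\,(t-1)gL,\ tgL+L-1\,]$.
\end{itemize}
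\end{definition}

Both numbers of jobs are non-negative, because $K\geq4m$, $m\leq K-K_t\leq3m$ and $|c|\leq m$.
The instance has $TK$ jobs, and all its numbers are polynomially bounded.
As $g/2$ is a multiple of both $p$ and~$q$, the slots of a stage split into a \emph{first half}, with positions below $(t-1)g+g/2$, and a \emph{second half}.

\begin{proposition}\label{prop:count}
Suppose that all delays lie in $\{0,\ldots,L-1\}$, and consider the inner window of stage~$t$.
\begin{enumerate}
\item Only slots of stage~$t$ can lie in this window.
No slot of the first half ends after its deadline, and no slot of the second half starts before its release time.
\item If, for each~$i$, all slots of machine~$i$ in stage~$t$ have the same delay~$\delta_i$, then exactly $K_t+N_A(\alpha)-N_B(\beta)$ slots lie in the window.
\end{enumerate}
\end{proposition}
\begin{proof}
Consider a slot of machine~$i$ with position $(t-1)g+x$ and delay~$\delta$.
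Since $0\leq\delta<L$ and $0\leq\alpha,\beta\leq L$, the slot
\begin{align*}
\text{starts too early}&\iff x<a,\ \text{ or } x=a \text{ and } \delta<\alpha;\\
\text{ends too late}&\iff x+\ell_i>g-b,\ \text{ or } x+\ell_i=g-b\text{ and }\delta\geq\beta.
\end{align*}
Slots of earlier stages have $x<0$ and start too early.
Slots of later stages have $x\geq g$ and end too late.
A slot that starts too early has $x\leq q<g/2$, and a slot that ends too late has $x\geq g-q-p\geq g/2$.
This proves the first part, and it shows that no slot has both defects.

For the second part we count the defective slots of the stage.
If $A=M$, then $a=0$, and $|A|-N_A(\alpha)$ slots start too early.
If $A=F$, then $a=q$.
In that case the slots with $x<a$ are the $m$ first slots of the machines, and only fast machines have a slot with $x=a$, because $p>q$.
So $m+|A|-N_A(\alpha)$ slots start too early.
In the same way, the number of slots that end too late is $N_B(\beta)$ if $B=M$ and $m+N_B(\beta)$ if $B=F$.
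Subtracting both counts from~$K$ gives the claim.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:A}]
Let $\delta^1\leq\dots\leq\delta^T$ solve the instance of $\AUX$.
Give all slots of machine~$i$ in stage~$t$ the delay~$\delta^t_i$, so that the slots of a machine do not overlap.
By Proposition~\ref{prop:count} and test~$t$, at least $K_t+c$ slots of stage~$t$ lie in its inner window, and we put the inner jobs in such slots.
All $K$ slots of the stage lie in its outer window, so the outer jobs can take the remaining ones.

Conversely, consider a schedule that meets all deadlines.
It lies within $[0,TgL+L-1]$, so machine~$i$ runs at most $Tg/\ell_i$ jobs.
These bounds add up to $TK$, the number of jobs, and therefore each is attained.
Hence the jobs occupy exactly the slots of the $T$ stages, and every delay is at most $L-1$.
Let $\delta^t_i$ be the delay of the slot of machine~$i$ with position $(t-1)g+g/2$.
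Then $\delta^1\leq\dots\leq\delta^T$.

Fix a stage~$t$.
At least $K_t+c$ slots lie in its inner window, namely those of the inner jobs.
Now change the delay of every slot of machine~$i$ in this stage to~$\delta^t_i$, for all~$i$.
Slots of the first half can only move to the right, and slots of the second half only to the left.
By the first part of Proposition~\ref{prop:count}, no slot leaves the inner window.
By the second part, $\delta^t$ satisfies $K_t+N_A(\alpha)-N_B(\beta)\geq K_t+c$, which is test~$t$.
\end{proof}

\section{NP-completeness of $\AUX$}
We now prove Lemma~\ref{lem:B}.
The reduction is from the following problem, which is NP-complete~\citep{GJ79} and W[1]-hard with parameter~$k$~\citep{DF95}.

\begin{definition}[Independent Set]
An instance is a graph with $\nu$ vertices and an integer~$k$ with $2\leq k\leq\nu$.

\textbf{Question:} does the graph have $k$ pairwise non-adjacent vertices?
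\end{definition}

We begin with the case $k=2$, which already shows the mechanism, and give the construction and its proof afterwards.

\subsection{Informal description}
Take the path with vertices $0,1,2$ and edges $\{0,1\},\{1,2\}$.
We look for two vertices $z_1,z_2$, and every pair other than $(0,2)$ and $(2,0)$ has to be excluded.

\paragraph{Selectors and probes}
We use four machines and divide the possible delays into three consecutive \emph{zones}.
Each of the upper two zones contains the delay of one machine, called a \emph{selector}.
The offsets of these two delays within their zones are $z_1$ and~$z_2$.
The lowest zone contains one fast and one slow machine, the \emph{probes}.
Each pair to be excluded has its own threshold in the lowest zone, and a probe is called \emph{late} once its delay has reached the current threshold.
Moving on to the next threshold allows both probes to be used again.

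\paragraph{Excluding one pair}
The pair $(z_1,z_2)=(1,1)$ is excluded by four tests, in this order:
\begin{enumerate}
\item if $z_1\geq1$, then at least one probe is late;
\item if the fast probe is late, then $z_1\geq2$;
\item if $z_2\geq1$, then the fast probe is late;
\item if both probes are late, then $z_2\geq2$.
\end{enumerate}
If $z_1=1$, the first two tests force the slow probe to be late, although no test refers to the slow probe alone.
It stays late, because idle time cannot be undone.
If also $z_2=1$, the third test makes the fast probe late as well, and the fourth test fails.
For every other pair, the probes can pass all four tests.

\paragraph{Consistency of the selectors}
The value of a selector may grow between two tests, but only a bounded number of times.
We therefore repeat the whole sequence so often that in some repetition no value changes.
This treatment of the selectors is taken from \citet{HM24}, who also encode a chosen element in the offset of a machine.

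\subsection{General reduction to $\AUX$}
Number the vertices $0,\ldots,\nu-1$.
A \emph{conflict} is a tuple $(i,u,j,v)$ with $1\leq i<j\leq k$, where $u$ and $v$ are equal or adjacent vertices.
A sequence of vertices $z_1,\ldots,z_k$ \emph{avoids} this conflict if $(z_i,z_j)\neq(u,v)$.
It avoids all conflicts if and only if it lists an independent set of size~$k$.

\begin{definition}[Reduction]\label{def:redB}
There are $m=k+2$ machines.
The number~$f$ of fast machines may be chosen freely in $\{1,\ldots,m-1\}$.
A \emph{round} is a list of all conflicts.
Concatenate $k\nu$ rounds and number the entries $h=1,\ldots,H$.
Let $\theta_i=H+1+(i-1)\nu$ for $i=1,\ldots,k+1$, and let $L=\theta_{k+1}$.
The tests are, in this order:
\begin{itemize}
\item The \emph{opening tests} $N_F(\theta_1)\geq f-1$ and $N_M(\theta_i)\geq k-i+1$ for $i=1,\ldots,k$.
\item For $h=1,\ldots,H$, with $(i,u,j,v)$ the $h$'th entry, the four tests of \emph{block}~$h$:
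\begin{align*}
N_M(h)-N_M(\theta_i+u)&\geq i,\\
N_M(\theta_i+u+1)-N_F(h)&\geq k-i-f+1,\\
N_F(h)-N_M(\theta_j+v)&\geq f-1-k+j,\\
N_M(\theta_j+v+1)-N_M(h)&\geq -j-1.
\end{align*}
\item The \emph{closing tests} $N_F(\theta_1)\leq f-1$ and $N_M(\theta_i)\leq k-i+1$ for $i=1,\ldots,k$.
\end{itemize}
\end{definition}

All thresholds lie in $\{0,\ldots,L\}$ and all right-hand sides in $\{-m,\ldots,m\}$.
Both $L$ and the number of tests are $O(k^3\nu^3)$.

\subsection{Reduction proof}
Zone~$0$ is the set $\{0,\ldots,H\}$, and zone~$i$ is $\{\theta_i,\ldots,\theta_{i+1}-1\}$ for $i=1,\ldots,k$.
A delay vector is \emph{regular} if each of the zones $1,\ldots,k$ contains the delay of exactly one machine, and zone~$0$ contains those of one fast and one slow machine.
For a regular vector, we write $\theta_i+z_i$ for the delay in zone~$i\geq1$, and $x$ and $y$ for the delays of the fast and the slow probe in zone~$0$.

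\begin{proposition}\label{prop:block}
For regular delay vectors, the four tests of block~$h$ are equivalent, respectively, to
\begin{align}
\ind{x\geq h}+\ind{y\geq h}&\geq\ind{z_i\geq u},\label{eq:t1}\\
\ind{z_i>u}&\geq\ind{x\geq h},\label{eq:t2}\\
\ind{x\geq h}&\geq\ind{z_j\geq v},\label{eq:t3}\\
1+\ind{z_j>v}&\geq\ind{x\geq h}+\ind{y\geq h}.\label{eq:t4}
\end{align}
\end{proposition}
\begin{proof}
A regular vector has $N_M(h)=k+\ind{x\geq h}+\ind{y\geq h}$ and $N_F(h)=f-1+\ind{x\geq h}$.
For $1\leq i\leq k$ and $0\leq s\leq\nu$, it has $N_M(\theta_i+s)=k-i+\ind{z_i\geq s}$.
Substitute these values in the tests.
\end{proof}

\begin{lemma}[Independent set $\Rightarrow$ delay vectors]\label{lem:dir1}
If the graph has an independent set of size~$k$, then the instance of Definition~\ref{def:redB} has a solution.
\end{lemma}
\begin{proof}
Let $z_1,\ldots,z_k$ be the vertices of the set.
Choose one fast and one slow machine as probes, and give the other machines the delays $\theta_1+z_1,\ldots,\theta_k+z_k$ in all tests.
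The probes have delay~$0$ in the opening tests and delay~$H$ in the closing tests, which are then satisfied.

Consider block~$h$, with conflict $(i,u,j,v)$.
Since $(z_i,z_j)\neq(u,v)$, at least one row of the following table applies, and we use any such row.
It gives the delays of the probes in the four tests, where $0$ stands for delay $h-1$ and $1$ for delay~$h$.
\[
\begin{array}{c|c|c}
\text{case}&\text{fast probe}&\text{slow probe}\\\hline
z_i<u&0,0,1,1&0,0,0,0\\
z_i>u&1,1,1,1&0,0,0,0\\
z_j<v&0,0,0,0&1,1,1,1\\
z_j>v&0,0,1,1&1,1,1,1
\end{array}
\]
All vectors are regular, and in each row the four successive vectors satisfy \eqref{eq:t1}, \eqref{eq:t2}, \eqref{eq:t3} and~\eqref{eq:t4}, respectively.
The delays of the probes do not decrease within a block.
They do not decrease between blocks either, as they are at most~$h$ in block~$h$ and at least~$h$ in block $h+1$.
\end{proof}

For the converse we first show that the machines keep to their zones.

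\begin{proposition}\label{prop:regular}
In any solution, the delay vectors for all tests in the blocks are regular, and each of $x,y,z_1,\ldots,z_k$ is non-decreasing over these tests.
\end{proposition}
\begin{proof}
For $1\leq i\leq k$, the set of machines with delay at least~$\theta_i$ can only grow from one test to the next.
It has at least $k-i+1$ elements at an opening test and at most $k-i+1$ at a closing test.
So it is the same set, of size $k-i+1$, throughout the blocks.
Hence no machine changes zone during the blocks, each of the zones $1,\ldots,k$ has one machine, and zone~$0$ has two.
The same argument gives $N_F(\theta_1)=f-1$, so exactly one of these two is fast.
Each of $x$, $y$ and $\theta_i+z_i$ is the delay of a fixed machine and therefore does not decrease.
\end{proof}

\begin{lemma}[Delay vectors $\Rightarrow$ independent set]\label{lem:dir2}
If the instance of Definition~\ref{def:redB} has a solution, then the graph has an independent set of size~$k$.
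\end{lemma}
\begin{proof}
By Proposition~\ref{prop:regular}, each $z_i$ changes at most $\nu-1$ times.
There are $k\nu$ rounds, so in some round $z_1,\ldots,z_k$ are constant.
Suppose that these values do not avoid a conflict $(i,u,j,v)$, so that $z_i=u$ and $z_j=v$.
Let $h$ be the block of this conflict in that round.

By~\eqref{eq:t2} we have $x<h$ at the second test of the block, and hence also at the first.
By~\eqref{eq:t1} we then have $y\geq h$ at the first test, and hence at the fourth.
By~\eqref{eq:t3} we have $x\geq h$ at the third test, and hence at the fourth.
Now~\eqref{eq:t4} reads $1\geq2$, which is false.
So $z_1,\ldots,z_k$ avoid all conflicts.
\end{proof}

A sequence of delay vectors can be verified in polynomial time, so $\AUX$ is in NP.
The reduction is polynomial and uses $k+2$ machines.
With $f=m-1$ or $f=1$, Lemmas~\ref{lem:dir1} and~\ref{lem:dir2} therefore prove Lemma~\ref{lem:B}.
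This completes the proof of Theorem~\ref{thm:deadlines}.

\section{Total completion time}
This section proves Theorem~\ref{thm:sum}.
We establish Lemmas~\ref{lem:C} and~\ref{lem:D}, and then give the algorithm for two speeds.

\subsection{Reduction from $\AUXS$ to the scheduling problem}
We start from the schedule in which no machine is ever idle, and release one job at each of its start times.
The objective keeps every good schedule close to this one.
A demand is imposed by slightly postponing some of the release times.
Because the $q_s$ are pairwise coprime, this can be done at a moment when exactly the machines named in the demand change jobs.

\begin{definition}[Reduction]\label{def:redC}
Take an instance of $\AUXS(q_1,q_2,q_3)$, and let $\kappa$ be the length of its longest list; we may assume $\kappa\geq1$.
Let
\[
g=q_1q_2q_3,\qquad Z=\kappa(W+1)+1,\qquad \Lambda=TZg,
\]
and let $L$ be the smallest integer that exceeds $ZW$ and all thresholds.
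A machine $i\in M_s$ gets job length $\ell_iL$ with $\ell_i=q_s$.
For every machine~$i$ and every multiple~$x$ of~$\ell_i$ in $[0,\Lambda)$, create one job \emph{of position}~$x$, with release time~$xL$.
If the $h$'th demand of list~$t$ is $N_G(\alpha)\geq c$, define its position as
\[
\tau=\big((t-1)Z+h-1\big)g+\prod_{s:\,M_s\subseteq G}q_s,
\]
and postpone the release time of $c$ jobs of position~$\tau$ to $\tau L+\alpha$.
Finally, let $\Pi_0=\{(i,k)\mid 1\leq k\leq\Lambda/\ell_i\}$ and $C^*=L\sum_{(i,k)\in\Pi_0}k\ell_i$.
We ask for a schedule with $\sum C_j\leq C^*+ZW$.
\end{definition}

We divide the positions into $T$ stages, each consisting of $Z$ \emph{periods} of $g$ consecutive positions.
A machine of class~$M_s$ has $w_s$ slots per period.
The product in the definition of~$\tau$ is less than~$g$, so the $h$'th demand of list~$t$ lies in period~$h$ of stage~$t$, and different demands have different positions.
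Since the $q_s$ are pairwise coprime and greater than one, $q_s$ divides~$\tau$ if and only if $M_s\subseteq G$.
Thus exactly the machines of~$G$ have a slot with position~$\tau$, and there are $|G|\geq c$ jobs of that position.
The number of jobs is $n=|\Pi_0|$.
This number and all others in the instance are polynomially bounded.

\begin{proof}[Proof of Lemma~\ref{lem:C}]
Given a solution of $\AUXS$, give all slots of machine~$i$ in stage~$t$ the delay~$\delta^t_i$, and put every job in a slot of its own position.
At the position of a demand $N_G(\alpha)\geq c$, at least $c$ slots have delay at least~$\alpha$, and the postponed jobs take such slots.
The total completion time is $C^*$ plus the sum of the delays of all slots.
That sum is $Z$ times the cost, and so at most~$ZW$.

Conversely, consider a schedule with $\sum C_j\leq C^*+ZW$.
Let $\Pi$ be the set of pairs $(i,k)$ with $k\geq1$ such that machine~$i$ runs at least $k$ jobs.
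Then $|\Pi|=n=|\Pi_0|$ and $\sum C_j\geq L\sum_{(i,k)\in\Pi}k\ell_i$.
Pairs in~$\Pi_0$ have $k\ell_i\leq\Lambda$, and all other pairs have $k\ell_i\geq\Lambda+1$.
So $\Pi\neq\Pi_0$ would give $\sum C_j\geq C^*+L>C^*+ZW$.
Hence the jobs occupy exactly the slots with positions in $[0,\Lambda)$.
The delays of these slots add up to at most~$ZW$, and in particular each is less than~$L$.

Consider a demand $N_G(\alpha)\geq c$ with position~$\tau$.
Let $n'$ be the number of jobs of position greater than~$\tau$, which is also the number of slots with such a position.
Since $\alpha<L$, there are $n'+c$ jobs with release time at least $\tau L+\alpha$.
None of them is in a slot with position less than~$\tau$, because such a slot starts before~$\tau L$.
So at least $c$ of them are in slots with position~$\tau$.
These slots belong to different machines of~$G$ and have delay at least~$\alpha$.

Let $\delta^t_i$ be the delay of the first slot of machine~$i$ in period $\kappa+1$ of stage~$t$.
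Delays do not decrease along a machine, so $\delta^1\leq\dots\leq\delta^T$, and $\delta^t$ satisfies all demands of list~$t$.
All slots of machine~$i$ in the last $Z-\kappa$ periods of stage~$t$ have delay at least~$\delta^t_i$.
Therefore $Z-\kappa$ times the cost is at most $ZW=(Z-\kappa)(W+1)-1$.
The cost is an integer, so it is at most~$W$.
\end{proof}

\subsection{NP-hardness of $\AUXS$}
We reduce from Independent Set in graphs where every vertex has degree three, which is NP-complete~\citep{GJ79,Mohar01}.
Each vertex has a machine of class~$M_1$, and one extra unit of delay on this machine means that the vertex is left out of the independent set.
Each ordered pair $(u,v)$ of adjacent vertices has one machine of class~$M_2$ and one of class~$M_3$.
At a prescribed step, both must jump from delay~$0$ to a large delay, and at least one of them must jump a step earlier.
If $u$ is in the set, the first must jump early, and if $v$ is in the set, the second must.
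An edge inside the set thus costs an additional early jump.
The pattern is that of the double subdivision of an edge~\citep{Poljak74}.
A long final phase makes one unit of delay on a vertex machine comparable in cost to an early jump.

We number the classes so that $w_2\leq w_3$, and we write $N_s$ for $N_{M_s}$.

\begin{definition}[Reduction]\label{def:redD}
Let the vertices be $1,\ldots,\nu$.
Call the $\mu=3\nu$ ordered pairs of adjacent vertices \emph{arcs}, and number them $1,\ldots,\mu$.
Let $|M_1|=\nu$, $|M_2|=|M_3|=\mu$, and
\[
\gamma=3(w_3-w_2)+1,\qquad D=w_1\mu\nu(w_1+w_3),\qquad U=D+\nu,\qquad T=\mu+\gamma D/w_1.
\]
Every list $t=1,\ldots,T$ contains the demands
\begin{align}
N_1(D+v)&\geq\nu-v&&(v=0,\ldots,\nu),\label{eq:d1}\\
N_s(U)&\geq\min(t-1,\mu)&&(s=2,3).\label{eq:d2}
\end{align}
For $t\leq\mu$, with $(u,v)$ the $t$'th arc, list~$t$ also contains
\begin{align}
N_1(D+u)+N_2(D+u)&\geq\nu-u+t,\label{eq:d3}\\
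N_1(D+v)+N_3(D+v)&\geq\nu-v+t,\label{eq:d4}\\
N_2(D)+N_3(D)&\geq2t-1.\label{eq:d5}
\end{align}
With $S=\nu D+\nu(\nu-1)/2$, the \emph{base cost}~$W_0$ and the budget~$W$ are
\[
W_0=Tw_1S+(w_2+w_3)\,U\sum_{t=1}^T\min(t-1,\mu),\qquad
W=W_0+D(\gamma\nu+\mu w_2-k+1)-1.
\]
\end{definition}

For fixed $q_1,q_2,q_3$, all these numbers are polynomial in~$\nu$.

\begin{proof}[Proof of Lemma~\ref{lem:D}]
Let $I$ be an independent set of size~$k$.
Give the $v$'th machine of~$M_1$ the delay $D+v-1+\ind{v\notin I}$ at every step.
Then $N_1(D)=\nu$ and $N_1(D+v)=\nu-v+\ind{v\notin I}$ for $v\geq1$, so~\eqref{eq:d1} holds.
Let $(u,v)$ be the $t$'th arc.
The $t$'th machines of $M_2$ and~$M_3$ get delay~$0$ before step~$t$ and delay~$U$ after step~$t$.
At step~$t$ one of them gets delay~$U$ and the other delay~$0$: the one with delay~$U$ is in~$M_3$ if $v\in I$, and in~$M_2$ otherwise.
This satisfies \eqref{eq:d2} and~\eqref{eq:d5}, and \eqref{eq:d4} holds with equality.
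The left side of~\eqref{eq:d3} is $\nu-u+t-1+\ind{u\notin I}+\ind{v\notin I}$, which suffices because $I$ is independent.
Exactly $3k$ arcs end in~$I$, so the cost exceeds~$W_0$ by
\begin{align*}
&Tw_1(\nu-k)+U\big(\mu w_2+3k(w_3-w_2)\big)\\
&\qquad=D(\gamma\nu+\mu w_2-k)+\mu w_1(\nu-k)+\nu\big(\mu w_2+3k(w_3-w_2)\big).
\end{align*}
As $3k\leq\mu$, the last two terms add up to at most $\mu\nu(w_1+w_3)<D$.
The cost is therefore at most~$W$.

Conversely, consider a solution of cost at most~$W$.
Let $I$ be the set of vertices~$v$ with $N_1(D+v)=\nu-v$ at step~$\mu$, and let $e$ be the number of edges with both ends in~$I$.
We bound from below the amount by which the cost exceeds~$W_0$.

The sum of the delays in~$M_1$ is $\sum_{\alpha\geq1}N_1(\alpha)$.
By~\eqref{eq:d1} it is at least~$S$ at every step.
By the definition of~$I$ it is at least $S+\nu-|I|$ at step~$\mu$, and hence at each of the last $T-\mu$ steps.
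So $M_1$ contributes an excess of at least $(T-\mu)w_1(\nu-|I|)=D\gamma(\nu-|I|)$.

For $s=2,3$, the sum of the delays in~$M_s$ at step~$t$ is at least $U\min(t-1,\mu)$, by~\eqref{eq:d2}.
Say that $M_s$ is \emph{ahead} at a step $t\leq\mu$ if $N_s(D)\geq t$.
In that case the sum is at least $U(t-1)+D$.
Let $(u,v)$ be the $t$'th arc.
By~\eqref{eq:d5}, at least one of the two classes is ahead at step~$t$.
If $u\in I$, then $N_1(D+u)\leq\nu-u$ at step~$t$, because $t\leq\mu$, and~\eqref{eq:d3} shows that $M_2$ is ahead.
If $v\in I$, then~\eqref{eq:d4} shows in the same way that $M_3$ is ahead.
So at step~$t$ these two classes contribute an excess of at least
\[
D\big(w_2+(w_3-w_2)\ind{v\in I}+w_2\ind{u\in I\text{ and }v\in I}\big).
\]
The sum of this over all arcs is $D\big(\mu w_2+(\gamma-1)|I|+2w_2e\big)$.

Altogether, the cost is at least $W_0+D(\gamma\nu+\mu w_2-|I|+e)$.
Comparison with~$W$ gives $|I|-e\geq k$.
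Removing one end of each edge inside~$I$ leaves an independent set of size at least~$k$.
\end{proof}

\subsection{A polynomial algorithm for two speeds}\label{sec:two}
The demands \eqref{eq:d3}--\eqref{eq:d5} link the three classes in an odd cycle.
With two classes there is no such cycle, and linear programming solves the problem.
We use cumulative variables, as \citet{DH11} do for identical machines, and reverse their sign for one class.

\begin{proposition}\label{prop:two}
With $m_p$ machines of job length~$p$ and $m_q$ machines of job length~$q$, where all four numbers are part of the input, $Q|r_j,p_j=1|\sum C_j$ is solvable in polynomial time.
\end{proposition}
\begin{proof}
In an optimal schedule, each job starts at its release time or at the completion of its predecessor on the same machine.
So all start times are of the form $r_j+hp$ or $r_j+hq$ with $0\leq h<n$.
Let $\tau_1<\dots<\tau_R$ be these at most $2n^2$ values, and let $\rho(\tau)$ be the number of them that are at most~$\tau$.
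Let $X_k$ and $Y_k$ count the jobs started by time~$\tau_k$ on the machines of job length $p$ and~$q$, respectively, with $X_0=Y_0=0$.
These numbers satisfy $X_R+Y_R\geq n$ and, for $k=1,\ldots,R$,
\begin{gather*}
X_{k-1}\leq X_k,\qquad Y_{k-1}\leq Y_k,\qquad X_k+Y_k\leq|\{j\mid r_j\leq\tau_k\}|,\\
X_k-X_{\rho(\tau_k-p)}\leq m_p,\qquad Y_k-Y_{\rho(\tau_k-q)}\leq m_q.
\end{gather*}
The total completion time is $\sum_k(\tau_k+p)(X_k-X_{k-1})+\sum_k(\tau_k+q)(Y_k-Y_{k-1})$.

Conversely, an integer solution of this system describes $n$ intervals, of which $X_k-X_{k-1}$ of length~$p$ and $Y_k-Y_{k-1}$ of length~$q$ start at~$\tau_k$.
No start point, and hence no point at all, lies in more than $m_p$ intervals of the first kind.
These intervals can therefore be distributed over $m_p$ machines, and likewise for the second kind.
Match the jobs in order of release time to the intervals in order of start time.
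The upper bounds on $X_k+Y_k$ ensure that no job starts before its release time.

After the substitution $Y_k=-Y'_k$, every constraint has at most one coefficient~$+1$, at most one coefficient~$-1$, and no other non-zero coefficients.
Such a matrix is totally unimodular.
The feasible region is bounded and the right-hand sides are integers, so an optimal vertex is integral, and one can be found in polynomial time.
\end{proof}

Proposition~\ref{prop:two} and Lemmas~\ref{lem:C} and~\ref{lem:D} together prove Theorem~\ref{thm:sum}.

\section{Discussion}
For identical jobs with release times, the number of different speeds separates three classical objectives.
The makespan can be minimized in polynomial time for any number of speeds~\citep{DLLV90}, the total completion time becomes NP-hard at three speeds, and the maximum lateness at two.
Theorem~\ref{thm:deadlines} also makes it NP-hard to decide whether the total tardiness can be zero.
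That objective is thus strongly NP-hard for two speeds, and it has no polynomial-time approximation within any factor unless $\mathrm{P}=\mathrm{NP}$.
Theorem~\ref{thm:sum} implies that the total weighted completion time is strongly NP-hard for three speeds.

The size of the difference in speed plays no part in the proof of Theorem~\ref{thm:deadlines}.
What matters is that two machines of different speeds change jobs together at some moments and separately at others.
A window can then count the two machines together at one time and tell them apart at another.
Two identical machines with the same delay can never be told apart in this way.

Our reductions use a growing number of machines and a growing scale factor~$L$.
If the job lengths are normalized to $p$ and~$q$, the release times and deadlines become multiples of $1/L$.
In this respect our result differs from that of \citet{EW14}, which holds for constant job lengths and integer data; we make no such claim.
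We also leave open the total weighted completion time for two speeds, and the total completion time for three job lengths in ratios such as $1:2:4$, which Theorem~\ref{thm:sum} does not cover.

\end{document}
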